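\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Qsym}{{\mathcal Q}\mathit{sym}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Chromatic quasi-symmetric functions of balanced trees]
{Chromatic quasi-symmetric functions\\ of balanced trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aval, Djenabou, and McNamara conjectured that the chromatic quasi-symmetric
function distinguishes oriented trees. We prove that it determines, among all
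oriented trees, every orientation of a balanced tree. This is a tree that can
be rooted so that the subtree below each vertex is less than a third the size
of the subtree below its parent. We also show that it distinguishes the members
of a larger family in which only the largest subtrees are restricted. That
family has the same exponential growth rate as the family of all oriented
trees. Our method is to work modulo products, where Lie polynomials act on trees
by cutting edges. The conjecture for arbitrary trees remains open.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Stanley~\cite{St} attached a symmetric function to the proper colourings of a
graph and asked whether it distinguishes trees. Shareshian and Wachs~\cite{SW}
refined it to a quasi-symmetric function $X(x;t)$ which records ascents, and
Ellzey~\cite{El} extended their definition to directed graphs. Alexandersson
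and Sulzgruber~\cite{AS} then asked whether $X(x;t)$ distinguishes oriented
trees. Aval, Djenabou, and McNamara~\cite[Conjecture~1.1]{ADM} conjectured that
it does, and verified this for trees with at most 11 vertices.

Most progress on this conjecture has come from the leading coefficient in $t$,
which enumerates strict $P$-partitions. Hasebe and Tsujie~\cite{HT} showed that
this coefficient distinguishes trees whose edges all point away from a root.
Liu and Weselcouch~\cite{LW20,LW21} obtained the same conclusion for
series-parallel posets and for posets of width two. Families of oriented
caterpillars were treated by Narayanan and Sawant~\cite{NS}, using the finer
quasi-symmetric $B$-polynomial of Awan and Bernardi~\cite{AB}, and by Hao and
Zhu~\cite{HZ}, using a noncommutative invariant. Each of these results either
restricts the orientation severely or concerns trees close to paths.

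We treat trees of unbounded degree and depth, with arbitrary orientation. Call a
tree {\sl balanced} if it has a root for which the subtree below every other
vertex has fewer than a third as many vertices as the subtree below the parent
of that vertex. Theorem~\ref{thm:balanced} states that every orientation of a
balanced tree is determined by $X(x;t)$ among all oriented trees. We deduce it
from Theorem~\ref{thm:main}, which states that $X(x;t)$ distinguishes
{\sl admissible} oriented trees. These are constrained only along their largest
subtrees, and their number has the same exponential growth rate as the number
of all oriented trees. We do not prove the full conjecture.

In Section~2 we extract from $X(x;t)$ a class in the shuffle algebra modulo
products, and in Section~3 we describe linear operators on these classes which
remove branches. They recover the elementary symmetric functions of the classes
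of the largest branches at the centroid, with the possible exception of the
last one. The difficulty therefore lies in trees made almost entirely of
branches of one size. Two such trees which the operators fail to separate give
an ideal solution of the Prouhet--Tarry--Escott equations, with vectors in place
of integers. These equations arose in a different way in work of Aliste-Prieto,
de Mier, and Zamora~\cite{AMZ17} on Stanley's question.

Section~4 defines admissible trees and gives examples. In Section~5 we exclude
the Prouhet--Tarry--Escott solutions by constructing linear functionals which
remain visible after an extra branch is attached. In Section~6 we show that
Stanley's function recognises balanced trees. An appendix records the facts
about shuffle algebras that we use.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees in the shuffle algebra}

Let $T$ be an oriented tree with $|T|=n$ vertices. Its {\sl chromatic
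quasi-symmetric function} is
\[
  X_T(x;t)\ =\ \sum_\kappa t^{\operatorname{asc}(\kappa)}\prod_{v}x_{\kappa(v)},
\]
where $\kappa$ runs over the proper colourings of $T$ by positive integers and
$\operatorname{asc}(\kappa)$ counts the edges $u\to v$ with
$\kappa(u)<\kappa(v)$.

Deleting an edge $e$ leaves two components, each of which we root at its
endpoint of $e$. These are the {\sl branches} of $T$. The {\sl sign} $\ep_B$ of
a branch $B$ is $+1$ if $e$ points away from $B$ and $-1$ otherwise, so the two
branches of an edge have opposite signs. In a rooted oriented tree, the branches
which avoid the root are {\sl limbs}, and the maximal limbs are {\sl children}.
A rooted oriented tree is determined by the multiset of its children with their
signs.

Let $\Sh$ be the shuffle algebra over $\QQ$ on letters $a_1,a_2,\ldots$, where
$a_k$ has degree $k$. We write its product as ordinary multiplication, and we
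write $w.a_k$ for the word $w$ followed by the letter $a_k$. Let $\Sh_+$ be the
span of the nonempty words, and $\Sh_{\le m}$ the subalgebra spanned by the
words in $a_1,\ldots,a_m$. Define a linear map $I\colon z\Sh[z]\to\Sh_+$ by
$I(wz^k)=w.a_k$. For a rooted oriented tree $E$, we define recursively
\begin{equation}\label{eq:omega}
  \omega_E\ =\ z\prod_B F_B,\qquad F_B\ =\ \omega_B+\ep_BR_B,\qquad
  R_E\ =\ I(\omega_E),
\end{equation}
the product being over the children $B$ of $E$. If $|E|=n$, then
\[
  \omega_E\ =\ \sum_{k=0}^{n-1}\omega_E[k]\,z^{n-k},
\]
where $\omega_E[k]\in\Sh$ has degree $k$ and $\omega_E[0]=1$.

This is an oriented, ordered analogue of the rooted polynomials
of~\cite{AMZ21,LoWa}. As in those papers and in~\cite{HT}, rooted trees are
recovered by unique factorisation.

\begin{lem}\label{lem:rooted}
Let $E$ be a rooted oriented tree.
\begin{enumerate}
\item If every child of $E$ has at most $m$ vertices, then
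      $\omega_E\in\Sh_{\le m}[z]$.
\item The polynomial $\omega_E$ determines $E$ up to isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a child with $b$ vertices. By induction
$\omega_B\in\Sh_{\le b-1}[z]$. Since $\omega_B$ is monic of degree $b$ in $z$,
we obtain
\[
  F_B\ \in\ \ep_Ba_b+\Sh_{\le b-1}[z].
\]
This proves (1). By Proposition~\ref{prop:radford}, it also shows that $F_B$ is
irreducible in the unique factorisation domain $\Sh[z]$. As each $F_B$ is monic
in $z$, the polynomial $\omega_E$ determines the multiset of the $F_B$. Finally
$F_B$ determines $\ep_B$ and $\omega_B=F_B-F_B|_{z=0}$, so (2) follows by
induction.
\end{proof}

We now forget the root. Put $V=\Sh_+/\Sh_+^2$, with homogeneous components
$V_n$. For a set $A$ of edges of $T$, let $L_A$ be the sum of the words
$a_{|C_1|}.a_{|C_2|}\ldots a_{|C_j|}$ over all orderings $C_1,\ldots,C_j$ of the
components of $T-A$ in which each edge of $A$ points from an earlier component
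to a later one. The {\sl class} $[T]\in V_n$ is the image of $\sum_AL_A$.

Taking the coefficient of the one-letter word $a_n$ defines a linear functional
$\pi$ on $V_n$. We use the same symbol for every $n$. Note that $\pi([T])=1$.

\begin{prop}\label{prop:root}
For every choice of root, the image of $R_T$ in $V$ is $[T]$.
\end{prop}

\begin{proof}
Fix $A$. For $e\in A$, let $\ep_e$ be the sign of the limb cut off by $e$. Of
the two components of $T-A$ joined by $e$, one is farther from the root. Let
$\chi_e$ be the function on orderings of the components which is $1$ if the
farther one comes first and $0$ otherwise. Expanding~\eqref{eq:omega} and using
induction, we see that $R_T$ is the sum, over all $A$ and all orderings, of the
corresponding word multiplied by $\prod_{e\in A}\ep_e\chi_e$.

If $\ep_e=1$, then $\chi_e$ is the condition that $e$ imposes in $L_A$. If
$\ep_e=-1$, that condition is $1-\chi_e$, and $\ep_e\chi_e=(1-\chi_e)-1$. Expand
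the product accordingly. One term gives $L_A$. Every other term imposes no
condition across some edge of $A$, so its sum over all orderings is a shuffle
product of two elements of $\Sh_+$.
\end{proof}

\begin{thm}\label{thm:class}
If $X_T(x;t)=X_{T'}(x;t)$, then $[T]=[T']$.
\end{thm}

\begin{proof}
We may sum over all maps $\kappa$, proper or not, if we give each edge $u\to v$
the weight
\[
  1-{\mathbf 1}_{\kappa(u)=\kappa(v)}+(t-1){\mathbf 1}_{\kappa(u)<\kappa(v)}.
\]
Expand the product of these weights. A term in which some edge contributes the
summand $1$ is a product of two quasi-symmetric functions of positive degree.
Hence, modulo such products,
\[
  X_T(x;t)\ \equiv\ \sum_A(-1)^{n-1-|A|}(t-1)^{|A|}K_A,
\]
where $K_A$ enumerates the maps which are constant on the components of $T-A$
and increase strictly along the edges of $A$. The terms $M_\alpha$ of $K_A$ have
length at most $|A|+1$, and those of this length correspond to the words of
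$L_A$.

Take the coefficient of $(t-1)^{j-1}$, apply the inverse of the isomorphism of
Proposition~\ref{prop:hoffman}, and keep the words of length $j$. Since
$\Sh_+^2$ is graded by length, we obtain $(-1)^{n-j}\sum_{|A|=j-1}L_A$ modulo
$\Sh_+^2$. As $j$ varies, these elements determine $[T]$.
\end{proof}

\begin{example}
Three collinear classes.\quad
Let $T_1$ be the star with three edges pointing to its centre, let $T_2$ be
obtained from it by reversing one edge, and let $T_3$ be the path
$v_1\to v_2\to v_3\leftarrow v_4$. Root the stars at their centres and the path
at $v_3$. With $\omega=z(z+a_1)$ and $R=I(\omega)$, we have
\[
  \omega_{T_1}+\omega_{T_2}=2\omega^2
  \qquad\text{and}\qquad
  \omega_{T_3}=\omega^2+R\omega.
\]
Since $2I(R\omega)=R^2$, it follows that $[T_1]+[T_2]=2[T_3]$. Thus a sum of
classes need not determine its summands.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutting operators}

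By Proposition~\ref{prop:ree}, the linear functionals on $V_m$ are the Lie
polynomials of degree $m$ in the letters $a_k$. For $\ell\in V_m^*$ and an
oriented tree $S$, we write $\ell(S)$ for $\ell([S])$, which is zero unless
$|S|=m$. For $n>m$, define $D_\ell\colon V_n\to V_{n-m}$ by
\[
  \langle\ell',D_\ell f\rangle\ =\ \langle\ell\ell'-\ell'\ell,\,f\rangle
  \qquad\text{for all }\ell'\in V_{n-m}^*.
\]
The next formula is a version of the coproduct of Connes and
Kreimer~\cite{CK}, and of the cobracket on oriented trees of Sinha and
Walter~\cite{SiWa}.

\begin{thm}\label{thm:cut}
We have $D_\ell[T]=\sum_B\ep_B\,\ell(B)\,[T-B]$, the sum being over all branches
$B$ of $T$.
\end{thm}

\begin{proof}
Let $\partial=(\ell\otimes1)\Delta$, where $\Delta$ is deconcatenation. This is
a derivation of $\Sh$. We extend it to $\Sh[z]$ by $\partial z=0$, and then
$\partial I(\omega)=\ell(I(\omega))+I(\partial\omega)$. We claim that for a
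rooted tree $E$,
\[
  \partial\omega_E\ =\ \sum_{B\text{ a limb of }E}\ep_B\,\ell(B)\,\omega_{E-B}.
\]
Indeed, if this holds for a child $C$ of $E$, then
\[
  \partial F_C\ =\ \ep_C\,\ell(C)+
  \sum_{B\text{ a limb of }C}\ep_B\,\ell(B)\,F_{C-B},
\]
and the claim for $E$ follows from the Leibniz rule.

Root $T$ anywhere. Since $\ell'$ vanishes on constants,
\[
  \langle\ell\ell',R_T\rangle\ =\ \ell'(\partial R_T)\ =\
  \sum_{B\text{ a limb of }T}\ep_B\,\ell(B)\,\ell'(T-B).
\]
Subtracting the same expression with $\ell$ and $\ell'$ exchanged supplies the
terms for the branches $T-B$, whose signs are $-\ep_B$.
\end{proof}

When the children of a rooted tree are small, its class retains two kinds of
information about the root. The first is the upper part of $\omega_E$.

\begin{lem}\label{lem:top}
For $1\le k\le n$ there is a linear map $\tau\colon V_n\to\Sh$ with the
following property. If $|E|=n$ and every child of $E$ has fewer than $k$
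vertices, then $\tau[E]$ is the coefficient of $z^k$ in $\omega_E$.
\end{lem}

\begin{proof}
For a word $w$ of degree $n-k$ with letters $b_1,\ldots,b_s$, let
\[
  \ell_w\ =\ [b_1,[b_2,\ldots[b_s,a_k]\ldots]],
\]
and put $\tau(f)=\sum_w\langle\ell_w,f\rangle\,w$. The difference $\ell_w-w.a_k$
is a combination of words in which $a_k$ occurs before the last position. By
Lemma~\ref{lem:rooted}(1), no such word occurs in $R_E$. So
$\langle\ell_w,R_E\rangle$ is the coefficient of $w.a_k$ in $R_E$, which is the
coefficient of $wz^k$ in $\omega_E$.
\end{proof}

The second concerns the largest children. Fix $m$, and suppose that every child
of $E$ has at most $m$ vertices. Let $B_1,\ldots,B_d$ be the children with
exactly $m$ vertices, allowing $d=0$, and put $\lambda_i=\ep_{B_i}[B_i]\in V_m$.
We write
\[
  e_j(E)\ =\ e_j(\lambda_1,\ldots,\lambda_d)\ \in\ \Sym^j(V_m)
\]
for their $j$th elementary symmetric function. Elements of $\Sym(V_m)$ are
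regarded as polynomial functions on $V_m^*$.

\begin{lem}\label{lem:remove}
In this situation, suppose that $(j+1)m<|E|$. Then for $\ell\in V_m^*$,
\[
  D_\ell^{\,j}[E]\ =\ j!\sum_{|J|=j}\ \prod_{i\in J}\ell(\lambda_i)\,
  \Bigl[E-\bigcup_{i\in J}B_i\Bigr],
\]
the sum being over subsets $J$ of $\{1,\ldots,d\}$. In particular, $e_j(E)$ is
the image of $[E]$ under a linear map which depends only on $|E|$, $m$, and $j$.
\end{lem}

\begin{proof}
After fewer than $j$ of the $B_i$ have been removed, more than $2m$ vertices
remain. Every limb has at most $m$ vertices, so every branch containing the root
has more than $m$. Thus the only branches with $m$ vertices are the remaining
$B_i$, and the formula follows from Theorem~\ref{thm:cut} by induction on $j$.
Applying $\pi$ to it gives $j!$ times the value of $e_j(E)$ at $\ell$.
\end{proof}

A tree with $n$ vertices may have as many as $q=\lfloor(n-1)/m\rfloor$ children
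with $m$ vertices. Lemma~\ref{lem:remove} reaches $e_1,\ldots,e_{q-1}$, but not
$e_q$. Recovering enough of $e_q$ is the main task of Section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible trees}

\begin{defn}
A single vertex is {\sl admissible}. Let $E$ be a rooted oriented tree with
$n>1$ vertices whose largest children have $m$ vertices. Then $E$ is
{\sl admissible} if
\begin{enumerate}
\item $2m<n$,
\item the children with $m$ vertices are admissible, and
\item either $3m<n$, or the children with $m$ vertices have the same sign.
\end{enumerate}
An oriented tree is {\sl admissible} if it is admissible for some root. By (1),
that root is its unique centroid.
\end{defn}

Three examples show the extent of this family.

\begin{example}\label{ex:balanced}
Balanced trees.\quad
Every orientation of a balanced tree is admissible, since the inequality $3m<n$
holds for the tree and for each limb with more than one vertex. Complete $k$-ary
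trees with $k\ge3$ are balanced. So is any rooted tree in which all vertices at
the same depth have the same number of children, that number being zero or at
least three.
\end{example}

\begin{example}
Arbitrary smaller children.\quad
Nothing is asked of the children with fewer than $m$ vertices. If $E$ is
admissible, then it stays admissible when we add any number of such children,
with any signs. In particular, every rooted oriented tree is a limb of an
admissible tree.
\end{example}

\begin{example}
Exponential growth.\quad
Let $r_n$ count the rooted oriented trees with $n$ vertices, and $h_n$ the
admissible ones. For $a\le b$, making a tree with $b$ vertices a child of the
root of a tree with $a$ vertices shows that $r_{a+b}\ge r_ar_b$. Also
$r_n\le8^n$. Hence $\gamma=\lim(\log r_n)/n$ exists and is finite, and it is
also the growth rate of unrooted oriented trees.

For $n\ge13$, put $m=\lfloor(n-1)/3\rfloor$. Give a root one admissible child
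with $m$ vertices, two arbitrary children with $m-1$ vertices, and $n+1-3m$
children with one vertex, all of sign $+1$. The result is admissible, so
$h_n\ge h_mr_{m-1}^2/2$. Stars show that $h_m\ge1$ for $m\ge4$. Therefore
$L=\liminf(\log h_n)/n$ satisfies $0\le L\le\gamma$ and
$L\ge L/3+2\gamma/3$. We conclude that $(\log h_n)/n$ tends to $\gamma$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable functions}

\begin{thm}\label{thm:main}
If $T$ and $T'$ are admissible oriented trees with $X_T(x;t)=X_{T'}(x;t)$, then
$T$ and $T'$ are isomorphic.
\end{thm}

We prove a stronger statement, which is better suited to induction. Given rooted
oriented trees $E,M$ and a sign $\eta$, let $E+_\eta M$ be the tree $E$ with $M$
added as a child of sign $\eta$. A {\sl family} is a set $\FF$ of pairwise
nonisomorphic rooted oriented trees which have the same number $n$ of vertices.

\begin{defn}
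A function $\varphi\colon\FF\to\QQ$ is {\sl stable} if it satisfies the
following two conditions.
\begin{enumerate}
\item[(S0)] There is $\ell\in V_n^*$ with $\varphi(E)=\ell(E)$ for all
  $E\in\FF$.
\item[(S1)] For each $r$ with $1\le r\le n$ and each sign $\eta$, there is
  $\psi\in V_{n+r}^*$ such that, for every $M$ with $r$ vertices, the difference
  $\psi(E+_\eta M)-\varphi(E)$ is independent of $E\in\FF$.
\end{enumerate}
\end{defn}

The difference in (S1) may depend on $M$, but the functional $\psi$ may not.
Since $\pi(E)=1$, it suffices to verify (S0) up to an additive constant.

\begin{thm}\label{thm:stable}
Every family of at least two admissible trees has a nonconstant stable function.
\end{thm}

The proof needs three lemmas. The first disposes of the large values of $r$.

\begin{lem}\label{lem:large}
Suppose that every child of every member of $\FF$ has at most $m$ vertices. Then
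{\rm(S0)} implies {\rm(S1)} for $m<r\le n$.
\end{lem}

\begin{proof}
The only limb of $E+_\eta M$ with $r$ vertices is $M$. A branch containing the
root has $r$ vertices only when its complement is a limb with $n$ vertices. This
happens only for the branch $E$, when $r=n$. Take $\pi\in V_r^*$. By
Theorem~\ref{thm:cut}, the class $\eta D_\pi[E+_\eta M]$ is $[E]$ if $r<n$ and
$[E]-[M]$ if $r=n$. So we may take $\psi=\eta\,\ell\circ D_\pi$.
\end{proof}

The other two lemmas concern the Prouhet--Tarry--Escott equations. Call two
sequences $\lambda_1,\ldots,\lambda_q$ and $\lambda'_1,\ldots,\lambda'_q$ in
$V_m$ an {\sl ideal pair} if their elementary symmetric functions agree in
degrees less than $q$ and differ in degree $q$. This says that
\begin{equation}\label{eq:ideal}
  \prod_{i=1}^q(w+\lambda_i)-\prod_{i=1}^q(w+\lambda'_i)\ =\ c,
\end{equation}
where $w$ is an indeterminate and $c$ is a nonzero element of $\Sym^q(V_m)$.
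Setting $w=-\lambda_j'$ gives
\begin{equation}\label{eq:factor}
  c\ =\ \prod_{i=1}^q(\lambda_i-\lambda'_j)\qquad\text{for each }j.
\end{equation}
In particular, the two sequences have no term in common. For $\ell\in V_m^*$,
let $\partial_\ell$ be the derivation of $\Sym(V_m)$ which extends $\ell$.

\begin{lem}\label{lem:derivative}
If $\partial_\ell c=0$ for an ideal pair, then $\ell$ takes the same value on
all $2q$ vectors.
\end{lem}

\begin{proof}
The substitution $v\mapsto v+s\,\ell(v)$ extends to a homomorphism
$\Sym(V_m)\to\Sym(V_m)[s]$, which fixes $c$ because $\partial_\ell c=0$. Degrees
in $s$ add under multiplication, so it fixes each factor in~\eqref{eq:factor}.
Thus $\ell(\lambda_i)=\ell(\lambda_j')$ for all $i$ and $j$.
\end{proof}

\begin{lem}\label{lem:signs}
Suppose that $q\ge3$, and that each vector of an ideal pair is either zero or
has $\pi$-value $\pm1$. Then all $2q$ vectors are nonzero and have the same
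$\pi$-value.
\end{lem}

\begin{proof}
By Newton's identities, $\sum_i\lambda_i^j=\sum_i{\lambda'_i}^j$ for $j<q$.
Evaluating the case $j=2$ at $\pi$ shows that the two sequences have equally
many nonzero terms. As they have no term in common, neither contains zero.

Write $\lambda_i=\ep_iy_i$ and $\lambda_i'=\ep_i'y_i'$, where
$\ep_i,\ep_i'=\pm1$ and $\pi(y_i)=\pi(y_i')=1$. Applying $\partial_\pi^{\,j-a}$
gives
\[
  \sum_i\ep_i^j\,y_i^a\ =\ \sum_i{\ep'_i}^j\,{y_i'}^a
  \qquad\text{for }0\le a\le j<q.
\]
Take $j=q-2$ and $j=q-1$, which have opposite parities. We find that for each
sign separately, the $y_i$ and the $y_i'$ with that sign have the same power
sums in degrees $0,1,\ldots,q-2$. In particular, each sign occurs equally often
in the two sequences.

If both signs occur, then one of them occurs $g$ times, where
$1\le g\le\lfloor q/2\rfloor\le q-2$. The two multisets of $g$ vectors with that
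sign have the same power sums up to degree $g$, so they are equal. The sequences
then have a common term, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use induction on $n$. We have $n>1$, as $\FF$ has at least two members. Let
$m$ be the largest number of vertices in a child of a member of $\FF$, and use
this $m$ to define $e_j(E)$ for every $E\in\FF$. Put $q=\lfloor(n-1)/m\rfloor$.
Admissibility gives $q\ge2$. Each member has at most $q$ children with $m$
vertices, and these children are admissible.

By Lemma~\ref{lem:large}, we need verify (S1) only for $r\le m$. For such $r$,
every child of $E+_\eta M$ has at most $m$ vertices, and
\begin{equation}\label{eq:extend}
  e_j(E+_\eta M)\ =\
  \begin{cases}
    e_j(E)&\text{if }r<m,\\
    e_j(E)+\eta[M]\,e_{j-1}(E)&\text{if }r=m.
  \end{cases}
\end{equation}
There are three cases.

\medskip
\noindent{\it Case 1: some $e_j$ with $j<q$ is nonconstant on $\FF$.}
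Take the least such $j$, and choose a linear functional $\beta$ for which
$\varphi(E)=\beta(e_j(E))$ is nonconstant. Since $(j+1)m\le qm<n$,
Lemma~\ref{lem:remove} applies to both $E$ and $E+_\eta M$. This gives (S0). It
also gives (S1), by~\eqref{eq:extend} and the constancy of $e_{j-1}$.

\medskip
\noindent{\it Case 2: $e_1,\ldots,e_q$ are all constant on $\FF$.}
Factoring $\sum_je_j(E)w^j=\prod_i(1+w\lambda_i)$, we see that the multiset of
the $\lambda_i$ is the same for all members. Applying $\pi$ recovers the signs.
By induction and (S0), nonisomorphic admissible trees with $m$ vertices have
different classes. Hence all members have the same signed children with $m$
vertices, say $d$ of them, and $d\ge1$.

Let $K(E)$ be the tree left when these children are removed from $E$. Then
$\omega_E=F\,\omega_{K(E)}$, where $F$ is monic in $z$ and independent of $E$.
The trees $K(E)$ are pairwise nonisomorphic. By Lemma~\ref{lem:rooted}(2), there
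is a least $k$ for which $\omega_{K(E)}[k]$ is nonconstant on $\FF$, and
$k<n-dm\le n-m$. This $k$ is also the least index for which $\omega_E[k]$ is
nonconstant. Choose a linear functional $\beta$ for which
$\varphi(E)=\beta(\omega_E[k])$ is nonconstant.

Since $n-k>m$, Lemma~\ref{lem:top} gives (S0). The same lemma shows that the
coefficient of $z^{n+r-k}$ in
\[
  \omega_{E+_\eta M}\ =\ \omega_E\,(\omega_M+\eta R_M)
\]
is a linear function of $[E+_\eta M]$. That coefficient is $\omega_E[k]$ plus an
expression in $M$, $\eta$, and $\omega_E[0],\ldots,\omega_E[k-1]$. These last
coefficients are constant on $\FF$, which proves (S1).

\medskip
\noindent{\it Case 3: $e_1,\ldots,e_{q-1}$ are constant on $\FF$, but $e_q$ is
not.}
We first find a member with $q$ children of size $m$, all of one sign $\ep$. If
$q\ge3$, take two members with different $e_q$, pad their sequences $\lambda_i$
with zeroes to length $q$, and apply Lemma~\ref{lem:signs}. If $q=2$, take a
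member with $e_2\ne0$. It has two children of size $m$, and they have the same
sign because $3m\ge n$ and the member is admissible. In either case
$\pi(e_1)=q\ep$ throughout $\FF$. Consequently every member $E$ has exactly $q$
children $B_1,\ldots,B_q$ with $m$ vertices, all of sign $\ep$. Put
\[
  P_E\ =\ [B_1]\cdots[B_q]\ =\ \ep^qe_q(E).
\]

Let $\GG$ be the family formed by the isomorphism types of all these children,
as $E$ ranges over $\FF$. It has at least two members, because $P_E$ is
nonconstant. By induction, there is $\ell_0\in V_m^*$ whose restriction to $\GG$
is stable and nonconstant.

We claim that $\partial_{\ell_0}P_E$ is nonconstant on $\FF$. Suppose otherwise.
Whenever $P_E\ne P_{E'}$, the classes of the largest children of $E$ and $E'$
form an ideal pair, so by Lemma~\ref{lem:derivative} the functional $\ell_0$
takes a single value on them. The graph on $\FF$ joining $E$ to $E'$ when
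$P_E\ne P_{E'}$ is complete multipartite with at least two parts, and hence
connected. So $\ell_0$ is constant on $\GG$, a contradiction. We may therefore
choose $\ell\in V_m^*$ for which
\[
  \varphi(E)\ =\ (\partial_{\ell_0}P_E)(\ell)
\]
is nonconstant. Note that $\varphi(E)$ is a linear function of $e_q(E)$.

We verify (S0) and (S1) together. Let $0\le r\le m$, and write $E^+$ for
$E+_\eta M$ if $r>0$ and for $E$ if $r=0$. If $(q+1)m<n+r$, then $e_q(E^+)$ is a
linear function of $[E^+]$ by Lemma~\ref{lem:remove}, and we conclude
from~\eqref{eq:extend} as in Case~1. This covers $r=m$.

Suppose instead that $n+r\le(q+1)m$. Then $r<m$, and $r^*=n+r-qm$ satisfies
$1\le r^*\le m$. Let $N$ be the rooted tree with $r^*$ vertices obtained from
$E^+$ by removing $B_1,\ldots,B_q$. If we remove all of these except $B_i$ and
move the root to the root of $B_i$, we obtain $B_i+_{-\ep}N$. So
Lemma~\ref{lem:remove}, with $j=q-1$, gives for every $\ell'\in V_m^*$
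\[
  D_{\ell'}^{\,q-1}[E^+]\ =\ (q-1)!\,\ep^{q-1}\sum_{i=1}^q\
  \prod_{k\ne i}\ell'(B_k)\ [B_i+_{-\ep}N].
\]
Condition (S1) for $\GG$ provides a functional $\psi$, independent of $N$, and
numbers $\alpha(N)$ such that
\[
  \psi(B+_{-\ep}N)\ =\ \ell_0(B)+\alpha(N)\qquad\text{for all }B\in\GG.
\]
Applying $\psi$, we see that
\[
  Y_{\ell'}\ =\ (\partial_{\ell_0}P_E)(\ell')+\alpha(N)\,(\partial_\pi P_E)(\ell')
\]
is a linear function of $[E^+]$.

It remains to eliminate $\alpha(N)$, which may vary with $E$. The polynomial
$Q=\partial_\pi P_E=\ep^{q-1}e_{q-1}(E)$ is constant on $\FF$, and $Q(\pi)=q$.
The number $b=(\partial_{\ell_0}P_E)(\pi)=\ep\,\ell_0(e_1(E))$ is also constant,
as $q\ge2$. Thus $Y_\pi=b+q\,\alpha(N)$, and
\[
  Y_\ell-\frac{Q(\ell)}{q}\,Y_\pi\ =\ \varphi(E)-\frac{Q(\ell)\,b}{q}.
\]
The left side is a linear function of $[E^+]$, and the last term is a constant.
This proves (S0) and (S1).
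\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two trees have the same number of vertices, and $[T]=[T']$ by
Theorem~\ref{thm:class}. Root them at their centroids. If the resulting rooted
trees were not isomorphic, then Theorem~\ref{thm:stable} would give a linear
functional taking different values on $[T]$ and $[T']$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:stable} cannot hold for all rooted trees, since different
rootings of one tree have the same class. Our argument breaks down when a
largest limb has a child containing at least half of its vertices, for then the
cutting operators can confuse limbs with branches containing the root. It also
leaves aside two largest children of opposite signs, each containing at least a
third of the vertices. A proof of the full conjecture along these lines would
have to treat both situations.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Balanced trees and power sums}

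Theorem~\ref{thm:main} compares two admissible trees. For balanced trees we can
remove every hypothesis on the second tree.

\begin{thm}\label{thm:balanced}
Let $T$ be any orientation of a balanced tree, and let $T'$ be any oriented
tree. If $X_T(x;t)=X_{T'}(x;t)$, then $T$ and $T'$ are isomorphic.
\end{thm}

We use the specialisation $X_T(x;1)$, which is Stanley's function of the
underlying tree. By~\cite[Theorem~2.5]{St}, its coefficient of the power sum
$p_\mu$ is, up to a sign depending only on $\mu$, the number of sets of edges
whose deletion leaves components of sizes $\mu_1,\mu_2,\ldots$. We need only
sets of one or two edges. These were studied in a similar spirit by Orellana and
Scott~\cite{OS}.

\begin{lem}\label{lem:recognise}
If $X_T(x;1)=X_{T'}(x;1)$ and $T$ is balanced, then $T'$ is balanced.
\end{lem}

\begin{proof}
Let $n=|T|=|T'|$, and root both trees at centroids. Every edge of $T$ has a
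branch with fewer than $n/3$ vertices. The coefficients of the $p_\mu$ with two
parts show that the same is true of $T'$. So in each tree all limbs have fewer
than $n/3$ vertices. These coefficients also show that the number $N_a$ of limbs
with $a$ vertices is the same in both trees.

For $a<b$, let $\nu(a,b)$ count the pairs of limbs $B\subset C$ with $|B|=a$ and
$|C|=b$. It vanishes when $b\ge n/3$. Two edges correspond to two limbs, which
are either disjoint or nested. After deleting them, the component containing the
root has more than $n/3$ vertices, and the other two components have fewer.
Hence for $a<b<n/3$, the number of pairs of edges whose deletion leaves
components of sizes $a$, $b$, and $n-a-b$ is
\[
  \bigl(N_aN_b-\nu(a,b)\bigr)+\nu(a,a+b)+\nu(b,a+b).
\]
By descending induction on $b$, the numbers $\nu(a,b)$ are the same for $T$ and
$T'$. Finally, a rooted tree whose limbs all have fewer than $n/3$ vertices is
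balanced at that root exactly when $\nu(a,b)=0$ for all $a<b$ with $3a\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
By Lemma~\ref{lem:recognise}, the tree underlying $T'$ is balanced. So $T$ and
$T'$ are admissible by Example~\ref{ex:balanced}, and Theorem~\ref{thm:main}
applies.
\end{proof}

The quasi-symmetric $B$-polynomial of an oriented tree determines its chromatic
quasi-symmetric function~\cite{AB}. Theorems~\ref{thm:main}
and~\ref{thm:balanced} therefore hold for that invariant as well.

%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Shuffle algebras}

The algebra $\Sh$ has a basis consisting of the words in $a_1,a_2,\ldots$. The
product of two words is the sum of all their interleavings, counted with
multiplicity. It is graded both by degree and by length. Separating
interleavings according to their last letter gives
\[
  I(f)\,I(g)\ =\ I\bigl(f\,I(g)+I(f)\,g\bigr)\qquad\text{for }f,g\in z\Sh[z].
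\]

\begin{prop}[Radford~\cite{Ra}]\label{prop:radford}
Over $\QQ$, the shuffle algebra on a totally ordered alphabet is the polynomial
algebra on the Lyndon words.
\end{prop}

Every letter is a Lyndon word. Thus $a_m$ is one of the polynomial generators of
$\Sh$, and $\Sh_{\le m-1}$ is generated by some of the others.

Let $\Qsym$ be the algebra of quasi-symmetric functions over $\QQ$, with its
monomial basis $M_\alpha$.

\begin{prop}[Hoffman~{\cite[Theorem~2.5]{Ho}}]\label{prop:hoffman}
There is an isomorphism of graded algebras $\Sh\to\Qsym$ which sends the word
$a_{\alpha_1}\ldots a_{\alpha_j}$ to $M_{(\alpha_1,\ldots,\alpha_j)}$ plus a
linear combination of functions $M_\beta$ in which $\beta$ has fewer than $j$
parts.
\end{prop}

The inverse isomorphism is triangular in the same sense.

With the deconcatenation coproduct $\Delta$, the algebra $\Sh$ is a graded Hopf
algebra. Declaring the words to be a self-dual basis identifies its graded dual
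with the free associative algebra $\QQ\langle a_1,a_2,\ldots\rangle$.

\begin{prop}[Ree; see~{\cite[Chapters~1 and~3]{Re}}]\label{prop:ree}
An element of $\QQ\langle a_1,a_2,\ldots\rangle$ annihilates $1$ and $\Sh_+^2$
if and only if it is a Lie polynomial.
\end{prop}

Such an element $\ell$ satisfies $\ell(fg)=\ell(f)g_0+f_0\ell(g)$, where $f_0$
and $g_0$ denote constant terms. Since $\Delta$ is multiplicative, it follows
that $(\ell\otimes1)\Delta$ is a derivation of $\Sh$.

\end{document}
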